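\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tri}[1]{\mathsf{tr}(#1)}
\newcommand{\scyc}[1]{\mathsf{sc}(#1)}
\newcommand{\pmtc}[1]{\mathsf{pm}(#1)}
\newcommand{\supp}[1]{\mathsf{supp}(#1)}
\newcommand{\Flip}[1]{\mathsf{Flip}(#1)}
\newcommand{\TT}[1]{\mathcal{T}(#1)}
\newcommand{\CC}[1]{\mathcal{C}(#1)}
\newcommand{\MM}[1]{\mathcal{M}(#1)}

\begin{document}
\title{Counting Plane Graphs: Spanning Cycles, Perfect Matchings,\\ and a Halving Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharir, Sheffer, and Welzl proved that a set of $N$ points in the plane has at most $O(1.8181^N)$ times as many crossing-free spanning cycles as triangulations. We give a short proof of this theorem, with the smaller factor $14\cdot 3^{N/2}=O(1.7321^N)$. Their lower bounds on the number of triangulations containing a given cycle are replaced by one inequality, proved by a few lines of induction. A single choice of edge weights in Kasteleyn's determinant then finishes the proof, with no parameter to optimize. For perfect matchings the same argument gives the factor $8\cdot 0.987^N$, confirming a conjecture of the same authors.
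\end{abstract}

\section{Introduction}

How many simple polygons can have the same $N$ vertices? The question goes back to Newborn and Moser \cite{NM80}. The answer is known to be exponential in $N$ \cite{ACNS82}, but the base of the exponent is still unknown. The best upper bounds compare polygons with triangulations, and this comparison is the subject of the present paper.

Let $S$ be a set of $N\ge 3$ points in the plane, no three on a line. A \emph{plane graph} on $S$ has vertex set $S$, and its edges are straight segments that do not cross. A \emph{triangulation} of $S$ is an inclusion-maximal plane graph on $S$. We write $\tri{S}$, $\scyc{S}$, and $\pmtc{S}$ for the numbers of triangulations, plane spanning cycles, and plane perfect matchings of $S$. The maxima of the first two over all $N$-point sets are $\tri{N}$ and $\scyc{N}$.

Garc\'ia, Noy, and Tejel \cite{GNT00} showed that $\scyc{N}=\Omega(4.64^N)$. In the other direction, Buchin \emph{et al.}~\cite{BKKSS07} used Kasteleyn's technique \cite{Kast67} to bound the number of spanning cycles inside one triangulation, which gave $\scyc{S}\le 2.3404^N\cdot\tri{S}$. Dumitrescu \emph{et al.}~\cite{DSST13} lowered the base to $2.2888$ by exploiting the fact that a cycle usually lies in many triangulations. Sharir, Sheffer, and Welzl \cite{SSW13} then proved
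\begin{equation}\label{eq:old}
\scyc{S}=O\left(10.9247^{N/4}\right)\cdot\tri{S}=O\left(1.8181^N\right)\cdot\tri{S}.
\end{equation}
Together with $\tri{N}<30^N$ \cite{SS11}, this yields $\scyc{N}=O(54.543^N)$. Recently, Gabrielsson, Sheffer, and Sober\'on \cite{GSS} showed that $\tri{N}=O((300/11)^N)$ and, quoting \eqref{eq:old}, deduced $\scyc{N}=O(49.585^N)$. We know of no proof of \eqref{eq:old} other than the original one.

That proof rests on lower bounds for the \emph{support} of a cycle, the number of triangulations that contain it. It builds a convex decomposition around each perfect matching to find edges that can be flipped independently, and it bounds the number of triangulations of a simple polygon from below by an induction with several cases. Four weighted determinant estimates then lead to two competing bounds, whose crossover is located by computer.

We prove $\scyc{S}\le 14\cdot 3^{N/2}\cdot\tri{S}$, which implies \eqref{eq:old}, without estimating any support. The new ingredient is Lemma~\ref{le:half}. It allows us to discount a cycle in a triangulation by a factor of $2$ for \emph{every} flippable edge that it avoids, whether or not the flips interfere with one another. The other two ingredients are a count of flippable edges and a determinant bound for matchings. Both appear in \cite{SSW13}, and we include their short proofs. Beyond Euler's formula and standard inequalities, the only result we use is Kasteleyn's classical theorem, which \cite{SSW13} also quotes.

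Section~\ref{sec:pre} contains the three lemmas, and Section~\ref{sec:cycles} proves the bound for spanning cycles. Section~\ref{sec:matchings}, which is not needed for that bound, changes one weight to obtain $\pmtc{S}\le 8\cdot 0.987^N\cdot\tri{S}$.

\section{Preliminaries}\label{sec:pre}

We identify a graph with its set of edges. The set of triangulations of $S$ is $\TT{S}$, and the sets of spanning cycles and perfect matchings of a graph $H$ are $\CC{H}$ and $\MM{H}$. A vertex or edge is \emph{interior} if it does not lie on the boundary of the convex hull of $S$. If the hull has $h$ vertices then, by Euler's formula, every triangulation has $3N-3-h\le 3N-6$ edges, of which $3N-3-2h$ are interior.

An interior edge $e$ of a triangulation $T$ borders two triangles, whose union is a quadrilateral. If this quadrilateral is convex, $e$ is \emph{flippable}: exchanging $e$ for the other diagonal, which crosses $e$, gives another triangulation. We denote the set of flippable edges of $T$ by $\Flip{T}$.

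\subsection{A substitute for the support}

To count a family of plane graphs, we may sum over all pairs $G\subseteq T$, provided that the pairs involving each $G$ receive a total weight of at least $1$. In \cite{DSST13,HSSSTW13,SSW13} a pair receives the weight $1/\supp{G}$, where $\supp{G}$ is the support of $G$. We use a weight that can be read off directly from $G$ and $T$.

\begin{lemma}\label{le:half}
Every plane graph $G$ on $S$ satisfies
\[
K(G):=\sum_{T\in\TT{S},\ T\supseteq G}2^{-|\Flip{T}\setminus G|}\ \ge\ 1 .
\]
\end{lemma}

\begin{proof}
We use downward induction on $|G|$. Take any triangulation $T_0\supseteq G$. If $\Flip{T_0}\subseteq G$, then the term of $T_0$ alone equals $1$. This includes the base case, in which $G$ is a triangulation.

Otherwise, choose $e\in\Flip{T_0}\setminus G$, and let $e'$ be the edge that replaces $e$ when it is flipped. Both $G\cup\{e\}$ and $G\cup\{e'\}$ are plane graphs with one more edge than $G$. No triangulation contains both of them, because $e$ and $e'$ cross. Also, adding one edge to $G$ lowers $|\Flip{T}\setminus G|$ by at most $1$, for any $T$. Hence
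\[
K(G)\ \ge\ \tfrac12K(G\cup\{e\})+\tfrac12K(G\cup\{e'\})\ \ge\ 1. \qedhere
\]
\end{proof}

Summing the lemma over all plane spanning cycles of $S$ and exchanging the order of summation gives
\begin{equation}\label{eq:sum}
\scyc{S}\le\sum_{T\in\TT{S}}\ \sum_{C\in\CC{T}}2^{-|\Flip{T}\setminus C|}.
\end{equation}

\paragraph{Remark.}
The stronger statement $\supp{G}\ge 2^{|\Flip{T}\setminus G|}$ is false. For example, let $p$ lie inside a convex quadrilateral $abcd$, very near the midpoint of $ad$. The cycle $pabcd$ has support $3$, although it avoids two flippable edges of the triangulation containing $pb$ and $pc$. Its other two triangulations compensate for this, and $K=\frac14+\frac12+\frac12$.

The induction in Lemma~\ref{le:half} has precedents in other settings. Paturi, Pudl\'ak, and Zane \cite{PPZ99} show, by splitting along a coordinate, that $\sum_{x\in A}2^{-\deg_A(x)}\ge1$ for every nonempty subset $A$ of the hypercube, where $\deg_A(x)$ counts the neighbors of $x$ in $A$. Induction from a pair of incompatible elements is also familiar from lower bounds for face numbers of flag complexes; see \cite{Ath11}. A different way to avoid overcounting, through constrained Delaunay triangulations, is used in \cite{GSS,MSTW}.

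\subsection{Flippable edges}

Let $v_3(T)$ be the number of interior vertices of degree $3$ in $T$, and let $E_3(T)$ be the set of edges incident to them. The following count is in the spirit of Hurtado, Noy, and Urrutia \cite{HNU99}. For triangular hulls it appears in \cite[Section~5.3]{SSW13}.

\begin{lemma}\label{le:flip}
Let $T$ be a triangulation of $S$.
\begin{itemize}
\item[(a)] No edge of $E_3(T)$ is flippable, and no edge joins two interior vertices of degree $3$.
\item[(b)] $|\Flip{T}|\ge N-3-v_3(T)\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Call an interior edge \emph{separable} at its endpoint $p$ if its quadrilateral has a reflex angle at $p$. This means that the two triangle angles at $p$ beside the edge add up to more than $\pi$, so $p$ must be an interior vertex. The quadrilateral has at most one reflex angle, and it can only be at an endpoint of the edge. Thus a flippable edge is separable at neither endpoint, and every other interior edge is separable at exactly one.

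The angles around an interior vertex $p$ are each smaller than $\pi$ and add up to $2\pi$. If $p$ has degree $3$, all three of its edges are therefore separable at $p$, and (a) follows. In general, two edges separable at $p$ are consecutive around $p$, since otherwise four distinct angles would add up to more than $2\pi$. If $p$ has degree at least $4$, no three of its edges are pairwise consecutive, so at most two are separable at $p$. There are $N-h$ interior vertices, and so
\[
|\Flip{T}|\ge(3N-3-2h)-2(N-h)-v_3(T)=N-3-v_3(T).
\]
Finally, $v_3(T)\le N-h\le N-3$.
\end{proof}

\subsection{Kasteleyn's technique}

Given positive weights $\mu(e)$ on the edges of a graph $H$, put $\mu(G)=\prod_{e\in G}\mu(e)$ for $G\subseteq H$, and put $Z(H)=\sum_{M\in\MM{H}}\mu(M)$.

Kasteleyn's theorem (\cite{Kast67}; see also \cite[Section~8.3]{LP86}) states that the edges of any planar graph $H$ can be oriented so that
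\[
Z(H)^2=|\det B|.
\]
Here $B=(b_{uv})$ is indexed by the vertices of $H$, with $b_{uv}=\mu(uv)=-b_{vu}$ for each edge oriented from $u$ to $v$, and with all other entries zero. The next consequence is due to Buchin \emph{et al.}~\cite{BKKSS07} for unit weights, and is used with general weights in \cite{SSW13}.

\begin{lemma}\label{le:kast}
If $H$ is a planar graph with $m$ vertices, then
\[
Z(H)\le\left(\frac2m\sum_{e\in H}\mu(e)^2\right)^{m/4}.
\]
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_m$ be the columns of $B$. By Hadamard's inequality and the inequality of arithmetic and geometric means,
\[
Z(H)^4=|\det B|^2\le\prod_{i=1}^m\|b_i\|^2\le\left(\frac1m\sum_{i=1}^m\|b_i\|^2\right)^m .
\]
Each edge $e$ contributes $2\mu(e)^2$ to the last sum.
\end{proof}

\section{Spanning cycles and triangulations}\label{sec:cycles}

\begin{theorem}\label{th:sc}
Every set $S$ of $N\ge3$ points in general position in the plane satisfies
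\[
\scyc{S}\le14\cdot3^{N/2}\cdot\tri{S}=O\left(1.7321^N\right)\cdot\tri{S}.
\]
\end{theorem}

\begin{proof}
Fix $T\in\TT{S}$, and write $v_3=v_3(T)$ and $E_3=E_3(T)$. By \eqref{eq:sum}, it suffices to bound the inner sum for this $T$ by $14\cdot3^{N/2}$.

By Lemma~\ref{le:flip}, we can choose a set $F$ of exactly $N-3-v_3$ flippable edges. It is disjoint from $E_3$, and $|E_3|=3v_3$. Give the edges of $T$ the weights
\[
\mu(e)=\begin{cases}2,& e\in F,\\ \sqrt2,& e\in E_3,\\ 1,&\text{otherwise.}\end{cases}
\]
The value $\sqrt2$ makes $v_3$ cancel in both of the following computations. First,
\begin{equation}\label{eq:squares}
\sum_{e\in T}\mu(e)^2=|T|+3|F|+|E_3|\le(3N-6)+3(N-3-v_3)+3v_3<6(N-1).
\end{equation}
Second, a cycle $C\in\CC{T}$ has two edges at each vertex, so by Lemma~\ref{le:flip}(a) it contains exactly $2v_3$ edges of $E_3$. Thus $\mu(C)=2^{|F\cap C|+v_3}$, and
\begin{equation}\label{eq:weight}
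2^{-|\Flip{T}\setminus C|}\le2^{|F\cap C|-|F|}=8\cdot2^{-N}\mu(C).
\end{equation}

It remains to bound the total weight of the cycles. By \eqref{eq:squares} and Lemma~\ref{le:kast}, every subgraph $H$ of $T$ with $m\ge N-1$ vertices has $Z(H)\le12^{m/4}$.

If $N$ is even, the edges of a spanning cycle alternate between two perfect matchings of $T$, and these determine the cycle. Hence
\[
\sum_{C\in\CC{T}}\mu(C)\le Z(T)^2\le12^{N/2}.
\]
If $N$ is odd, deleting an edge $uv$ from a spanning cycle leaves a path whose edges alternate between a perfect matching of $T-u$ and one of $T-v$. So the cycles through $uv$ have total weight at most $\mu(uv)Z(T-u)Z(T-v)\le2\cdot12^{(N-1)/2}$. Summing over the fewer than $3N$ edges of $T$ counts each cycle $N$ times, and gives
\[
\sum_{C\in\CC{T}}\mu(C)\le6\cdot12^{(N-1)/2}=\sqrt3\cdot12^{N/2}.
\]
In either case, \eqref{eq:weight} yields
\[
\sum_{C\in\CC{T}}2^{-|\Flip{T}\setminus C|}\le8\sqrt3\cdot2^{-N}\cdot12^{N/2}<14\cdot3^{N/2}. \qedhere
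\]
\end{proof}

Since $3^{N/2}=9^{N/4}$, the theorem contains \eqref{eq:old}. With $\tri{N}<30^N$ \cite{SS11} it gives $\scyc{N}=O(51.962^N)$, and with $\tri{N}=O((300/11)^N)$ \cite[Theorem~1.2]{GSS} it gives the following.

\begin{corollary}
$\scyc{N}=O\left(47.238^N\right)$.
\end{corollary}

\section{Perfect matchings and triangulations}\label{sec:matchings}

Sharir, Sheffer, and Welzl \cite[Section~4]{SSW13} also proved that $\pmtc{S}=O(1.1067^N)\cdot\tri{S}$, and conjectured that the base can be taken smaller than $1$. This follows by putting a larger weight on $E_3$.

\begin{theorem}
Every set $S$ of $N\ge3$ points in general position in the plane satisfies
\[
\pmtc{S}\le8\cdot0.987^N\cdot\tri{S}.
\]
\end{theorem}

\begin{proof}
Summing Lemma~\ref{le:half} over all plane perfect matchings of $S$ gives
\[
\pmtc{S}\le\sum_{T\in\TT{S}}\ \sum_{M\in\MM{T}}2^{-|\Flip{T}\setminus M|}.
\]
Fix $T$, and put $t=v_3(T)/N$. Choose $F$ and $\mu$ as in the proof of Theorem~\ref{th:sc}, except that the edges of $E_3$ now have weight $\sqrt8$. Then
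\[
\sum_{e\in T}\mu(e)^2=|T|+3|F|+7|E_3|<6N(1+3t).
\]
A matching $M\in\MM{T}$ contains exactly $tN$ edges of $E_3$, so $\mu(M)=2^{|F\cap M|+3tN/2}$ and
\[
2^{-|\Flip{T}\setminus M|}\le2^{|F\cap M|-|F|}=8\cdot2^{-N-tN/2}\mu(M).
\]
Lemma~\ref{le:kast} now gives
\[
\sum_{M\in\MM{T}}2^{-|\Flip{T}\setminus M|}\le8\cdot2^{-N-tN/2}\bigl(12(1+3t)\bigr)^{N/4}
=8\left(\tfrac34(1+3t)4^{-t}\right)^{N/4}.
\]
The function $\frac34(1+3t)4^{-t}$ is largest when $1+3t=3/\ln4$, where its value is
\[
\frac{9\cdot4^{1/3}}{4\,\mathrm{e}\ln4}<0.948<0.987^4 .
\]
Summing over $T$ completes the proof.
\end{proof}

The corresponding conjecture of \cite{SSW13} for cycles, that $\scyc{S}<\tri{S}$ for all sufficiently large $S$, is not settled by our argument.

\end{document}
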